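\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\rr}{\mathfrak r}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathsf A}
\newcommand{\e}{\mathsf e}
\newcommand{\f}{\mathsf f}
\newcommand{\N}{\mathsf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\qr}{\mathfrak A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

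\title[Quantum Hamiltonian reductions and Gan--Ginzburg algebras]
{Quantum Hamiltonian reductions for quivers as quotients of Gan--Ginzburg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the construction of spherical symplectic reflection algebras by quantum Hamiltonian reduction. For every quiver, dimension vector and parameter, the reduction is a direct factor of a spherical subalgebra in the quotient of a Gan--Ginzburg algebra by one antisymmetrizer. Outside finitely many hyperplanes, a quotient of this kind is itself a matrix Hamiltonian reduction, and every quantized Nakajima quiver variety is Morita equivalent to a quotient of a deformed preprojective algebra. As an application, we obtain a non-spherical Lie-theoretic construction for all star-shaped graphs and prove that the resulting representations are irreducible for generic highest weights.
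\end{abstract}

\maketitle

\section*{Introduction}

This paper describes, by generators and relations, the quantum Hamiltonian reduction attached to an arbitrary quiver $Q$ and dimension vector $\alpha$. The description uses the algebras $\A_n^\lambda$ of Gan and Ginzburg \cite{GG}. For $n=1$ these are deformed preprojective algebras, and for an affine quiver they are Morita equivalent to wreath product symplectic reflection algebras. Let $d=\sum\alpha_i$. We show that a single additional relation, the vanishing of the antisymmetrizer of $S_{d+1}$, turns $\A_n^\lambda$ into an algebra whose spherical subalgebra is the product of the reductions of total dimension $d$. This holds for all $\lambda$. For large $n$ and for $\lambda$ outside finitely many hyperplanes, the whole quotient is a matrix Hamiltonian reduction. We also show that, outside finitely many hyperplanes, rank $n=1$ already controls the representation theory: the natural homomorphism from the deformed preprojective algebra is a ring epimorphism, and it is surjective for all Nakajima quiver varieties.

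Recall that the spherical subalgebra of a wreath product symplectic reflection algebra \cite{EG} is a reduction for a particular quiver and dimension vector, by \cite{Ho} in rank one and by \cite{EGGO} in general. Etingof, Loktev, Oblomkov and Rybnikov \cite{ELOR} rewrote this, for the four affine stars, as a reduction of a tensor product of quotients of $U(\mathfrak{sl}_N)$, and left non-spherical versions for future work. Our theorems go in the opposite direction, and apply to all quivers. The homomorphism that we study is not new. The corresponding functor on $\D$-modules is due to Montarani \cite{Mo}, extending the constructions of \cite{AS,CEE,EGO}. For the Jordan quiver, its values on cuspidal $\D$-modules were determined in \cite{CEE,EGL}. Other presentations, in which traces of closed paths are among the generators, come from necklace algebras \cite{Sch,LZZ}; see also \cite{Co} for the framed Jordan quiver. What we add is the determination of the image and the kernel, and full faithfulness, for an arbitrary quiver.

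The rank one statement is a quantum analog of the description of a quiver variety as the space of representations of a deformed preprojective algebra $\Pi^\lambda$. Representations of dimension $\alpha$ can exist only if $\lambda\cdot\alpha=0$. Our result says that on the hyperplane $\lambda\cdot\alpha=p(\alpha)$, where $2p(\alpha)$ is the expected dimension of the quiver variety, their place is taken by its quantization. Since $\lambda$ may be rescaled, one algebra $\Pi^\lambda$ serves many $\alpha$ at once. For instance, for very general $\lambda$, the algebra $\Pi^\lambda$ of the Calogero--Moser quiver has quotients Morita equivalent to spherical symplectic reflection algebras of all ranks $r\ge2$.

The proofs have three ingredients. The first is the trace calculus of Procesi and Razmyslov \cite{Pr,Ra}, with traces represented by symmetric tensors as in \cite{Va}. The second is a highest weight argument for current algebras, familiar from the theory of Weyl modules \cite{FL}. The third is a Koszul complex on the monoid $\bigoplus\End(V_i)$. It is modeled on Nakajima's resolution of the diagonal \cite{Na}, and its boundary terms are killed by a weight argument like the one in \cite{MN}.

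We do not find the smallest set of exceptional hyperplanes or the best bounds on $n$. We also do not know whether the rank one epimorphism is surjective when no $\alpha_i$ equals $1$.

The text is arranged as follows. Section 1 contains the definitions and the main results, Theorems \ref{all} and \ref{generic}. They are proved in Section 2, except for one proposition, whose proof occupies the appendix. Section 3 gives applications.

\section{The Main Theorems}

\subsection{Quantum Hamiltonian reduction for quivers}

Let $Q$ be a finite quiver with vertex set $I$; loops are allowed. Let $\overline Q$ be its double, with the involution $a\mapsto a^*$ on arrows. Put $\eps(a)=1$ and $\eps(a^*)=-1$ for $a\in Q$. We write $ha$ and $ta$ for the head and the tail of $a$. Fix a nonzero $\alpha\in\Z_{\ge0}^I$ and set
$$
V=\bigoplus_i V_i,\quad V_i=\C^{\alpha_i},\quad G=\prod_i GL(V_i),\quad \g={\rm Lie}\,G,
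$$
$$
d=|\alpha|=\sum_i\alpha_i,\qquad
p(\alpha)=1-\alpha\cdot\alpha+\sum_{a\in Q}\alpha_{ha}\alpha_{ta}.
$$

Let $\D$ be the algebra of differential operators on $\Rep(Q,\alpha)$. It is generated by the entries of matrices $x_a\in\Hom(V_{ta},V_{ha})\otimes\D$, $a\in\overline Q$, with relations
$$
[(x_a)_{pq},(x_b)_{p'q'}]=\delta_{b,a^*}\,\eps(a)\,\delta_{pq'}\delta_{qp'}.
$$
We filter $\D$ by placing the generators in degree $1$, so $\gr\D=\C[\Rep(\overline Q,\alpha)]$. The group $G$ acts on $\D$ so that each $x_a$ is an invariant element of $\End(V)\otimes\D$. For $\lambda\in\C^I$ define
$$
\mu=\sum_{a\in\overline Q}\eps(a)x_ax_{a^*},\qquad
\Phi_\lambda(\xi)=\tr(\xi\mu)-\sum_i(\lambda_i+\alpha_i)\tr\xi_i,\quad \xi\in\g .
$$
One has $[\Phi_\lambda(\xi),x_a]=x_a\xi-\xi x_a$, and $\Phi_\lambda$ is a quantum moment map.

For an algebra $A$ with a quantum moment map $\Phi:\g\to A$, let $\qr(A,\g,\Phi)=(A/A\Phi(\g))^\g$. In our situation it equals $A^\g/(A\Phi(\g))^\g$, see \cite[Section 1.1]{ELOR}.

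\begin{definition}
For a finite dimensional rational representation $W$ of $G$, put
$$
\Lambda_W^\lambda=\qr\bigl(\End(W)\otimes\D,\ \g,\ \Phi^W_\lambda\bigr),\qquad
\Phi^W_\lambda(\xi)=\xi_W\otimes1+1\otimes\Phi_\lambda(\xi).
$$
For $W=V^{\otimes n}$ we write $\Lambda_n^\lambda(\alpha)$, or simply $\Lambda_n$. The algebra $\mathcal A_\lambda(\alpha)=\Lambda_0^\lambda(\alpha)$ is the {\bf quantized quiver variety}.
\end{definition}

The reductions attached to Nakajima's framed quiver varieties, as in \cite{BL}, are the case when some $\alpha_i$ equals $1$: replace the framing by an extra vertex of dimension one.

Since $\Phi_\lambda({\rm Id})=p(\alpha)-1-\lambda\cdot\alpha$, the algebra $\Lambda_n^\lambda(\alpha)$ is zero unless $\lambda$ lies on the hyperplane
$$
\LL_n(\alpha)=\{\lambda\in\C^I:\ \lambda\cdot\alpha=n-1+p(\alpha)\}.
$$
We identify $\chi\in\Z^I$ with the character $\prod\det_i^{\chi_i}$ of $G$. Then $\Lambda^\lambda_{W\otimes\chi}=\Lambda_W^{\lambda-\chi}$. The character $\wedge^dV$ is $\one=(1,\dots,1)$.

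Let $\mathcal C_\lambda$ be the category of $\D$-modules on which $\Phi_\lambda(\g)$ integrates to a rational action of $G$. The exact functor
$$
F_W:\mathcal C_\lambda\to\Lambda^\lambda_W\text{-Mod},\qquad F_W(M)=(W\otimes M)^G,
$$
is represented by the projective object $P_W=\D\otimes_{U(\g)}W^*$, and $\End(P_W)^{\rm op}=\Lambda_W^\lambda$. We write $F_n,P_n$ when $W=V^{\otimes n}$.

\subsection{Gan--Ginzburg algebras}

Let $T=\C\overline Q$ be the path algebra, with vertex idempotents $1_i$. Let $\Gamma_n=(\C^I)^{\otimes n}\rtimes S_n$. A superscript $(j)$ refers to the $j$-th tensor factor, which we call the $j$-th \emph{strand}. The transposition of $j$ and $k$ is denoted by $s_{jk}$.

\begin{definition}[\cite{GG}]
The algebra $\widetilde\A_n$ is generated by $\Gamma_n$ and $n$ copies $T^{(1)},\dots,T^{(n)}$ of $T$. The group $S_n$ permutes the copies, each $1_i^{(j)}$ is the corresponding element of $\Gamma_n$ and commutes with $T^{(k)}$ for $k\ne j$, and
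\begin{equation}\label{comm}
[a^{(j)},b^{(k)}]=\delta_{b,a^*}\,\eps(a)\,s_{jk}1_{ta}^{(j)}1_{ha}^{(k)},\qquad a,b\in\overline Q,\ j\ne k.
\end{equation}
The algebra $\A_n^\lambda$ is the quotient of $\widetilde\A_n$ by the elements
\begin{equation}\label{prep}
\theta^{(j)}=\sum_{a\in\overline Q}\eps(a)(aa^*)^{(j)}-\sum_i\lambda_i1_i^{(j)}+\sum_{k\ne j}\sum_i s_{jk}1_i^{(j)}1_i^{(k)} .
\end{equation}
\end{definition}

We have normalized the nonzero parameter $\nu$ of \cite{GG} by rescaling. The algebra $\A_1^\lambda$ is the deformed preprojective algebra $\Pi^\lambda$ of \cite{CBH}. We put $\A_0^\lambda=\C$.

For a set $C$ of strands, let $\e_C\in\C[S_n]$ be the antisymmetrizing idempotent of the group of permutations of $C$. Put $\e_b=\e_{\{1,\dots,b\}}$.

\subsection{The homomorphism}

Let $R_n=(\End(V^{\otimes n})\otimes\D)^G$. Send $\Gamma_n$ to the projections and permutations of $V^{\otimes n}$, and $a^{(j)}$ to $x_a^{(j)}$. Relation (\ref{comm}) follows from the relations of $\D$, so we get a homomorphism $\widetilde\psi:\widetilde\A_n\to R_n$.

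Let $e_{pq}$ run over the matrix units of $\g$. The operator $\sum e_{pq}^{(j)}e_{qp}^{(k)}$ equals $\sum_i\alpha_i1_i^{(j)}$ if $j=k$, and $\sum_is_{jk}1_i^{(j)}1_i^{(k)}$ otherwise. Hence
\begin{equation}\label{theta}
\widetilde\psi(\theta^{(j)})=\sum_{p,q}e_{pq}^{(j)}\,\Phi_\lambda^{V^{\otimes n}}(e_{qp}).
\end{equation}
Thus $\widetilde\psi$ descends to a homomorphism
$$
\psi_n:\A_n^\lambda\to\Lambda_n^\lambda(\alpha).
$$
The resulting action of $\A_n^\lambda$ on $F_n(M)$ is the one of \cite{Mo}. If $n>d$, then $\psi_n(\e_{d+1})=0$.

\subsection{The Main Theorems}

For $n\ge d(d+1)$, divide the first $d(d+1)$ strands into $d+1$ consecutive blocks $C_1,\dots,C_{d+1}$ of size $d$, and put
$$
\f=\e_{C_1}\cdots\e_{C_{d+1}}.
$$
This idempotent projects $V^{\otimes n}$ onto $(\wedge^dV)^{\otimes(d+1)}\otimes V^{\otimes n'}$, where $n'=n-d(d+1)$.

\begin{theorem}\label{all}
Let $d\ge1$, $n'\ge0$ and $n=d(d+1)+n'$. For every $\lambda\in\C^I$, the homomorphisms $\psi_n$ induce an isomorphism
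$$
\f\,\bigl(\A_n^\lambda/(\e_{d+1})\bigr)\,\f\ \cong\ \prod_{|\alpha|=d}\Lambda_{n'}^{\lambda-(d+1)\one}(\alpha).
$$
In particular, for $n=d(d+1)$ the left hand side is the product of the quantized quiver varieties $\mathcal A_{\lambda-(d+1)\one}(\alpha)$, $|\alpha|=d$.
\end{theorem}

Recall that a homomorphism $A\to B$ is a \emph{ring epimorphism} if the multiplication map $B\otimes_AB\to B$ is bijective. Equivalently, restriction from $B$-modules to $A$-modules is fully faithful.

\begin{theorem}\label{generic}
Fix $\alpha$, and let $n\ge1$ be coprime to $\gcd(\alpha_i)$. For all $\lambda\in\LL_n(\alpha)$ outside a finite union of hyperplanes of $\LL_n(\alpha)$, the following holds.

(i) The homomorphism $\psi_n:\A_n^\lambda\to\Lambda_n^\lambda(\alpha)$ is a ring epimorphism.

(ii) It is surjective if $n\ge d$, and for every $n\ge1$ if some $\alpha_i$ equals $1$.

(iii) If $n\ge2d^2$, it induces an isomorphism $\A_n^\lambda/(\e_{d+1})\cong\Lambda_n^\lambda(\alpha)$.

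(iv) If $\chi\in\Z^I$ is fixed with $\chi\cdot\alpha=n$, then $\Lambda_n^\lambda(\alpha)$ is Morita equivalent to $\mathcal A_{\lambda-\chi}(\alpha)$.
\end{theorem}

Since only finitely many hyperplanes are excluded, Theorem \ref{generic} applies to a Zariski dense set of integral parameters. Theorem \ref{all} gives information on representations for all parameters.

\begin{corollary}\label{reps}
Let $n=d(d+1)$. The functor $\N\mapsto\f\N$ gives a bijection between the irreducible $\A_n^\lambda$-modules with $\e_{d+1}\N=0$ and $\f\N\neq0$, and the disjoint union over $|\alpha|=d$ of the sets of irreducible $\mathcal A_{\lambda-(d+1)\one}(\alpha)$-modules. The module $\N$ is finite dimensional if and only if $\f\N$ is.
\end{corollary}

\begin{proof}
The bijection is the usual one for a corner algebra, combined with Theorem \ref{all}. Let $L$ be an irreducible module over $\f\Lambda_n\f$, and let $\N$ be the irreducible quotient of $\Lambda_n\f\otimes_{\f\Lambda_n\f}L$ with $\f\N=L$. By Lemma \ref{absorb} below, the image of $\psi_n$ contains the ideal $\Lambda_n\f\Lambda_n$, which acts nontrivially on $\N$. So $\N$ is irreducible over $\A_n^\lambda$. Finally, $\Lambda_n\f$ is finitely generated over $\f\Lambda_n\f$, because modules of covariants are finitely generated over invariants.
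\end{proof}

\section{Proofs of Theorems \ref{all} and \ref{generic}}

\subsection{Absorbing traces}

Filter $\widetilde\A_n$ by the length of paths. The right hand side of (\ref{comm}) has degree $0$, so $\gr\widetilde\A_n$ is a quotient of
$$
B_n=T^{\otimes n}\rtimes S_n .
$$
Consequently, for any ordering $j_1,\dots,j_n$ of the strands, $\widetilde\A_n$ is spanned by the elements
\begin{equation}\label{span}
\sigma\, w_1^{(j_1)}\cdots w_n^{(j_n)},\qquad \sigma\in S_n,\quad w_1,\dots,w_n\ \text{paths}.
\end{equation}
The same is true with $\sigma$ placed on the right.

\begin{lemma}\label{absorb}
If $n\ge d$, then $\e_dR_n$ and $R_n\e_d$ lie in the image of $\widetilde\psi$. Hence, for every $\lambda$, the image of $\psi_n$ contains the ideal $\Lambda_n\e_d\Lambda_n$.
\end{lemma}

\begin{proof}
By the first fundamental theorem of invariant theory, $\gr R_n$ is spanned by the products $\tr(w_1)\cdots\tr(w_r)X$, where the $w_j$ are paths and $X$ comes from $B_n$. A matrix acts on $\wedge^dV$ by its trace, so in $\gr R_n$ we have
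$$
\tr(w)\,\e_d=(w^{(1)}+\dots+w^{(d)})\,\e_d=\e_d\,(w^{(1)}+\dots+w^{(d)}).
$$
Thus $\e_d\gr R_n$ and $(\gr R_n)\e_d$ lie in the image of $B_n$. The lemma follows by induction on the degree.
\end{proof}

\subsection{The classical statement}

Let $\Rep_dT$ be the scheme of $d$-dimensional representations of $T$, and
$$
K_n=\bigl(\End((\C^d)^{\otimes n})\otimes\C[\Rep_dT]\bigr)^{GL_d}=\prod_{|\alpha|=d}\gr R_n(\alpha).
$$

We recall the trace calculus. Let $\Delta_n$ be the tensor product of $B_n$ and the commutative algebra generated by symbols $\tr(w)$, which are linear in $w\in T/[T,T]$ and satisfy $\tr(1)=d$. Closing a strand defines the formal partial trace, which lowers the number of strands by one. Explicitly, if $Y,Y'$ do not involve the strand $j$, then
\begin{equation}\label{close}
\tr_j(Yw^{(j)})=\tr(w)\,Y,\qquad \tr_j(Ys_{jk}Y')=YY'.
\end{equation}
Every element is a sum of elements of these two forms, because $u^{(j)}s_{jk}w^{(j)}=w^{(k)}s_{jk}u^{(k)}$.

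The theorem of Procesi and Razmyslov \cite{Pr,Ra} says that the evaluation map $\Delta_n\to K_n$ is surjective, and that its kernel is generated as an ideal by the elements
\begin{equation}\label{PR}
\tr_{1}\cdots\tr_{r}\bigl(\e_C\,w_1^{(1)}\cdots w_r^{(r)}\bigr),\qquad 0\le r\le d+1 .
\end{equation}
Here $1,\dots,r$ are auxiliary strands, $w_j\in T$, and $C$ is a set of $d+1$ strands containing the auxiliary ones. For a free algebra $T$ this is, after polarization, the statement that the kernel of $\C[S_m]\to\End((\C^d)^{\otimes m})$ is generated by $\e_{d+1}$. The case of a quotient of a free algebra follows since $GL_d$ is reductive.

\begin{prop}\label{classical}
Let $n=d(d+1)+n'$ and $\overline B=B_n/(\e_{d+1})$. The natural map $\f\overline B\f\to\f K_n\f=K_{n'}$ is an isomorphism.
\end{prop}

\begin{proof}
Let $B_{n'}\subset B_n$ be the subalgebra supported on the last $n'$ strands. For $1\le c\le d+1$ put $t_c(w)=\sum_{j\in C_c}w^{(j)}$. These elements commute with $\f$ and with $B_{n'}$.

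\emph{Step 1. The element $t_c(w)\f\in\f\overline B\f$ does not depend on $c$, and $\f\overline B\f$ is generated by these elements and $B_{n'}\f$.}

Let $U=\C^{d+1+n'}$. For a $B_n$-module $\N$, the space $(U^{\otimes n}\otimes\N\otimes{\rm sgn})^{S_n}$ is a module over the algebra $\mathcal S$ of symmetric tensors in $(\End(U)\otimes T)^{\otimes n}$. Symmetric tensors are generated by power sums, so $\mathcal S$ is a quotient of the enveloping algebra of $\mathfrak{gl}(U)\otimes T$. The weight space of a weight $\nu$ is the image in $\N$ of the antisymmetrizer of the Young subgroup $S_\nu$. For $\nu=(d^{\,d+1},1^{n'})$ it is $\f\N$. The corner of $\mathcal S$ at this weight is $\f B_n\f$, and $E_{cc}\otimes w$ acts on $\f\N$ by $t_c(w)$.

Take $\N=\overline B$. Then there are no weights with an entry greater than $d$. Hence $\f\N$ is killed by $E_{cc'}\otimes T$ whenever $c\le d+1$ and $c'\ne c$. For distinct $c,c'\le d+1$, it is therefore killed by
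$$
[E_{cc'}\otimes w,E_{c'c}\otimes1]=E_{cc}\otimes w-E_{c'c'}\otimes w .
$$
This proves the first assertion.

Now write $\mathfrak{gl}(U)=\mathfrak n_-\oplus\mathfrak l\oplus\mathfrak n$ with $\mathfrak l=\mathfrak{gl}_1^{\,d+1}\oplus\mathfrak{gl}_{n'}$ and $\mathfrak n$ upper triangular. We have seen that $\mathfrak n\otimes T$ kills $\f\N$. A nontrivial monomial in $\mathfrak n_-\otimes T$ changes one of the first $d+1$ entries of the weight. By the PBW theorem, an element of weight zero of the enveloping algebra therefore acts on $\f\N$ as an element of weight zero of $U(\mathfrak l\otimes T)$. This proves the second assertion.

Since $t_1(w)$ and $t_2(w')$ commute, all the elements $t_c(w)\f$ commute. Also $t_1([w,w'])\f=[t_1(w),t_1(w')]\f=0$ and $t_1(1)=d$. So we obtain a surjective homomorphism
$$
\kappa:\Delta_{n'}\to\f\overline B\f,\qquad \tr(w)\mapsto t_1(w)\f .
$$
Its composition with $\f\overline B\f\to K_{n'}$ is the evaluation map.

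\emph{Step 2. The map $\kappa$ kills the elements (\ref{PR}).}

Choose a strand $j_c\in C_c$ for each $c$. For $k\notin C_c$, the relation $\e_{d+1}=0$ gives $\e_{C_c}=\e_{C_c}\sum_{j\in C_c}s_{jk}$. Therefore in $\overline B$
$$
d\,\e_{C_c}w^{(j_c)}\e_{C_c}=t_c(w)\e_{C_c},\qquad d\,\e_{C_c}s_{j_ck}\e_{C_c}=\e_{C_c}.
$$
These are the rules (\ref{close}). Let $X\in B_n$ involve only the strands $j_1,\dots,j_r$ and the last $n'$ strands, where $r\le d+1$. We apply the rules to one block at a time. This is legitimate, because $t_c(w)$ commutes with everything that does not involve $C_c$. We get
$$
d^{\,r}\,\f X\f=\kappa(\tr_{j_1}\cdots\tr_{j_r}X).
$$
If $X$ is a multiple of an antisymmetrizer of $d+1$ strands, the left hand side is zero in $\overline B$.

Thus $\kappa$ factors through $K_{n'}$, and gives an inverse to the map in the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{all}}

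Put $\overline\A=\widetilde\A_n/(\e_{d+1})$. The maps $\widetilde\psi$ give a filtered homomorphism
\begin{equation}\label{weak}
\f\overline\A\f\to\prod_{|\alpha|=d}\f R_n(\alpha)\f=\prod_{|\alpha|=d}R_{n'}(\alpha).
\end{equation}
The associated graded of the source is a quotient of $\f\overline B\f$, and the composition $\f\overline B\f\to K_{n'}$ is bijective by Proposition \ref{classical}. Hence (\ref{weak}) is an isomorphism.

It remains to compare the relations. Let $\Theta\subset\overline\A$ be the ideal generated by the $\theta^{(j)}$, and write $\Phi=\Phi_\lambda^{V^{\otimes n}}$. By (\ref{theta}), the image of $\f\Theta\f$ is contained in the product over $\alpha$ of the ideals
$$
J_\alpha=\bigl(\f(\End(V^{\otimes n})\otimes\D)\f\cdot\Phi(\g)\bigr)^G .
$$
Conversely, since $G$ is reductive, every element of $J_\alpha$ has the form $\f\sum Z_{qp}\Phi(e_{qp})$, where
$$
Z=\sum e_{qp}\otimes Z_{qp}\in(\g\otimes\End(V^{\otimes n'})\otimes\D)^G .
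$$
Regard $Z$ as an element of $R_n$, by placing its first factor on the strand $1$ and its second factor on the last $n'$ strands. The operators $\Phi(e_{qp})$ commute with $\f$, so (\ref{theta}) gives
$$
d\,\f Z\,\widetilde\psi(\theta^{(1)})\,\f=\sum_{p,q}d\,\f Ze_{pq}^{(1)}\f\,\Phi(e_{qp})=\f\sum_{p,q}Z_{qp}\Phi(e_{qp}).
$$
By Lemma \ref{absorb}, $\f Z=\widetilde\psi(u)$ for some $u\in\f\overline\A$. We multiply $u$ on the left by the idempotent of $\f\overline\A\f$ which corresponds to the factor $\alpha$ in (\ref{weak}). Then $d\,u\,\theta^{(1)}\f\in\f\Theta\f$ maps to the given element of $J_\alpha$, and to zero in the other factors.

So the image of $\f\Theta\f$ is $\prod J_\alpha$. Since $\f R_n\f/J_\alpha=\Lambda_{n'}^{\lambda-(d+1)\one}(\alpha)$, the theorem is proved. \qed

\subsection{Very general parameters}

Call $\lambda$ \emph{nonresonant} if $\lambda\cdot\beta\notin\Z$ for all $\beta\in\Z^I$ with $0\le\beta\le\alpha$ and $\beta\ne0,\alpha$. This property is invariant under integral shifts of $\lambda$. The following proposition is proved in the appendix.

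\begin{prop}\label{counit}
Let $n\ge0$, let $\lambda\in\LL_n(\alpha)$ be nonresonant, and let $M\in\mathcal C_\lambda$. The natural map
$$
P_n\otimes_{\A_n^\lambda}F_n(M)\to M
$$
is surjective. If $n\ge1$, it is bijective.
\end{prop}

An idempotent is \emph{full} if it generates the unit ideal.

\begin{corollary}\label{full}
Let $\lambda\in\LL_n(\alpha)$ be nonresonant.

(i) Let $\chi\in\Z^I$ and $m\ge0$ satisfy $\chi\cdot\alpha+m=n$. Then any $G$-equivariant projection of a representation $W$ onto a summand $\chi\otimes V^{\otimes m}$ is a full idempotent of $\Lambda_W^\lambda$.

(ii) If $n\ge1$, then $\psi_n$ is a ring epimorphism.
\end{corollary}

\begin{proof}
(i) We have $\lambda-\chi\in\LL_m(\alpha)$. By Proposition \ref{counit} for this parameter, $F_{\chi\otimes V^{\otimes m}}(M)\ne0$ for every nonzero $M\in\mathcal C_\lambda$. Every $\Lambda_W^\lambda$-module $L$ has the form $F_W(M)$, with $M=P_W\otimes_{\Lambda^\lambda_W}L$. So the idempotent kills no nonzero module.

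(ii) Take $M=P_n$ in Proposition \ref{counit} and apply $F_n$.
\end{proof}

Suppose from now on that $n$ is coprime to $\gcd(\alpha_i)$. We will use the following observation twice.
\begin{equation}\label{prop-l}
\text{If }\beta=c\alpha\in\Z^I,\ 0<c<1,\text{ then }\lambda\cdot\beta\in\mathbb Q\setminus\Z\text{ for }\lambda\in\LL_n(\alpha).
\end{equation}
Indeed, $\lambda\cdot\beta=c(n-1+p(\alpha))$, and $p(\alpha)-1$ is divisible by $\gcd(\alpha_i)$. Thus the resonant parameters form a countable union of hyperplanes in $\LL_n(\alpha)$.

\begin{lemma}\label{finite}
For fixed $W$ and a fixed projection, each conclusion of Corollary \ref{full} holds for all $\lambda\in\LL_n(\alpha)$ outside a finite union of hyperplanes.
\end{lemma}

\begin{proof}
Perform the reduction over the ring $\C[\LL_n(\alpha)]$, treating $\lambda$ as a variable. This commutes with base change, since $G$ is reductive. Each conclusion says that a certain surjection is bijective at $\lambda$: the map $\Lambda/\Lambda e\Lambda\to0$ in case (i), where $e$ is the projection, and $\Lambda\otimes_{\A_n}\Lambda\to\Lambda$ in case (ii).

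These are maps of cyclic modules over $\C[\LL_n(\alpha)]\otimes R\otimes R^{\rm op}$, where $R=(\End(W)\otimes\D)^G$. The algebra $\gr R$ is finite over a finitely generated central subalgebra. So generic freeness holds for finitely generated modules over every irreducible closed subset of $\LL_n(\alpha)$. Apply it to the target and the kernel of the surjection. By noetherian induction, the set of $\lambda$ at which bijectivity fails is constructible. It is contained in a countable union of hyperplanes, hence in a finite union.
\end{proof}

This proves Theorem \ref{generic}(i). It also proves (iv): in $\Lambda_W^\lambda$ with $W=V^{\otimes n}\oplus\chi$, the projections onto both summands are full. In the rest of the section, ``generic'' means outside a finite union of hyperplanes.

\subsection{Surjectivity}

We prove Theorem \ref{generic}(ii). If $n\ge d$, then $\e_d$ projects $V^{\otimes n}$ onto $\one\otimes V^{\otimes(n-d)}$. It is full for generic $\lambda$, and $\psi_n$ is surjective by Lemma \ref{absorb}.

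Now let $\alpha_\infty=1$ for a vertex $\infty$, and let $1\le n<d$. Define $\lambda'$ by adding $d-n$ to the coordinate $\lambda_\infty$. Then $\lambda'\in\LL_d(\alpha)$, and for generic $\lambda$ the map $\psi_d:\A_d^{\lambda'}\to\Lambda_d^{\lambda'}$ is surjective. Put
$$
e'=1_\infty^{(n+1)}\cdots1_\infty^{(d)},\qquad e=1_\infty^{(1)}\cdots1_\infty^{(d)} .
$$
Since $V_\infty$ is a character, $e'\Lambda_d^{\lambda'}e'=\Lambda_n^\lambda$. Under this identification $e$ is the projection of $V^{\otimes n}$ onto $V_\infty^{\otimes n}$, and the image $S$ of $\psi_n$ is generated by $\Gamma_ne'$ and the elements $a^{(j)}e'$ with $j\le n$.

Since $V_\infty$ is one dimensional, $e\sigma=\sigma e=e$ in $\Lambda_d^{\lambda'}$ for all $\sigma\in S_d$. By (\ref{span}), the space $e\Lambda_n^\lambda=e\Lambda_d^{\lambda'}e'$ is spanned by the elements
$$
e\,w_d^{(d)}\cdots w_1^{(1)}\,e'
=\bigl(e\,w_d^{(d)}e\bigr)\cdots\bigl(e\,w_{n+1}^{(n+1)}e\bigr)\cdot\bigl(e\,w_n^{(n)}\cdots w_1^{(1)}e'\bigr).
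$$
The last factor lies in $S$. So do the others, because $e\,w^{(j)}e=e\,s_{1j}w^{(1)}s_{1j}\,e=e\,w^{(1)}e$. Hence $e\Lambda_n^\lambda\subset S$. Using the opposite ordering of the strands, with $\sigma$ on the right, we get $\Lambda_n^\lambda e\subset S$ in the same way. For generic $\lambda$ the idempotent $e$ is full in $\Lambda^\lambda_n$, so $S=\Lambda_n^\lambda$. \qed

\subsection{The kernel}

We prove Theorem \ref{generic}(iii). The point is that equal columns in an extremal $S_n$-type impose a linear equation on $\lambda$.

\begin{lemma}\label{columns}
There is a finite set $Z_n$ of algebraic integers, independent of $\lambda$, with the following property. Let $\N$ be a nonzero $\A_n^\lambda$-module. Among the Young diagrams of its irreducible $S_n$-constituents, take the one whose sequence of column lengths $b_1\ge b_2\ge\dots$ is lexicographically largest. If $b_j=b_{j+1}>0$, then $\lambda\cdot\beta\in Z_n$ for some $\beta\in\Z^I_{\ge0}$ with $|\beta|=b_j$.
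\end{lemma}

\begin{proof}
Divide the strands into consecutive blocks of sizes $b_1,b_2,\dots$, and let $\N_0$ be the image in $\N$ of the product of their antisymmetrizers. This product has rank one on the chosen irreducible representation of $S_n$. It kills the other constituents of $\N$, by maximality.

Let $C,C'$ be the blocks number $j$ and $j+1$. The order preserving interchange of $C$ and $C'$ therefore acts on $\N_0$ by a scalar. The operators $t(w)=\sum_{k\in C}w^{(k)}$ and $t'(w)=\sum_{k\in C'}w^{(k)}$ preserve $\N_0$ and are conjugate under this interchange. Hence $t(w)=t'(w)$ on $\N_0$.

Let $\Gamma_n^\Z=(\Z^I)^{\otimes n}\rtimes S_n$. By (\ref{comm}), for $a\in Q$ the elements
$$
[t(a),t(a^*)]-t(aa^*-a^*a)\qquad\text{and}\qquad[t(a),t'(a^*)]
$$
lie in $\Gamma_n^\Z$ and do not depend on $\lambda$. The two commutators agree on $\N_0$. So $t(aa^*-a^*a)$ acts on $\N_0$ as an element of $\Gamma_n^\Z$. Summing the relations $\theta^{(k)}=0$ over $k\in C$, we find that
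$$
\sum_i\lambda_i\,t(1_i)=z\quad\text{on }\N_0,
$$
where $z\in\Gamma_n^\Z$ depends only on $C$ and $C'$.

The operators $t(1_i)$ commute and are diagonalizable. Let $(\beta_i)$ be a joint eigenvalue on $\N_0$. Then $\beta\in\Z_{\ge0}^I$, $|\beta|=b_j$, and $\lambda\cdot\beta$ is a root of the characteristic polynomial of $z$ on $\Gamma_n^\Z$. Take for $Z_n$ the set of all such roots, over all choices of $C$ and $C'$.
\end{proof}

Let $n\ge2d^2$. Remove from $\LL_n(\alpha)$ the sets $\{\lambda\cdot\beta\in Z_n\}$ for all $\beta\in\Z_{\ge0}^I$ with $\beta\ne\alpha$ and $1\le|\beta|\le d$. Remove also the hyperplanes $\LL_n(\alpha')$ for $\alpha'\ne\alpha$ with $|\alpha'|=d$. By (\ref{prop-l}), what we have removed is a finite union of hyperplanes of $\LL_n(\alpha)$.

Let $A=\A_n^\lambda/(\e_{d+1})$, and let $\N$ be a nonzero $A$-module. In the diagram of Lemma \ref{columns}, all columns have length at most $d$, and those of length less than $d$ have distinct lengths. The latter contain at most $d(d-1)/2$ boxes. Since
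$$
n\ge2d^2\ge d(d+1)+d(d-1)/2,
$$
there are at least $d+1$ columns of length $d$. Thus $\f\N\ne0$, and we conclude that $\f$ is full in $A$.

Let $J$ be the kernel of $A\to\Lambda_n^\lambda(\alpha)$. In Theorem \ref{all} the factors with $\alpha'\neq\alpha$ are zero, so $\f J\f=0$. Hence $J=A\f J\f A=0$. Surjectivity holds by (ii). This completes the proof of Theorem \ref{generic}. \qed

\section{Applications}

\subsection{Symplectic reflection algebras}

Let $\Gamma\subset SL_2(\C)$ be of type $D_4,E_6,E_7$ or $E_8$, and let $\delta$ be the basic imaginary root of its McKay graph. The Calogero--Moser quiver $Q_{CM}$ is obtained by joining a new vertex $\infty$ to the affinizing vertex. Let $H_{1,k,c}$ be the symplectic reflection algebra of $S_r\ltimes\Gamma^r$, $r\ge2$, and let $\alpha=(r\delta,1)$. Then $p(\alpha)=r$. By \cite{EGGO}, see also \cite[Section 2.3]{ELOR}, the spherical subalgebra is
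$$
eH_{1,k,c}e\cong\mathcal A_{\lambda(k,c)}(\alpha),
$$
where $(k,c)\mapsto\lambda(k,c)$ is an affine bijection onto $\LL_0(\alpha)$. Theorem \ref{all} gives a presentation of this algebra, as a factor of a corner, for all $(k,c)$. Theorem \ref{generic} with $n=1$ gives the following.

\begin{corollary}\label{sra}
Let $\lambda$ be obtained from $\lambda(k,c)$ by adding $1$ to the coordinate at $\infty$. For $(k,c)$ outside a finite union of hyperplanes, $eH_{1,k,c}e$ is a quotient of $1_\infty\Pi^\lambda(Q_{CM})1_\infty$, and is Morita equivalent to a quotient of $\Pi^\lambda(Q_{CM})$.
\end{corollary}

\begin{proof}
We have $1_\infty\Lambda_1^\lambda1_\infty=\mathcal A_{\lambda(k,c)}(\alpha)$. Apply Theorem \ref{generic}(ii) and (iv).
\end{proof}

\subsection{Quotients of wild deformed preprojective algebras}

If the coordinates of $\lambda$ are linearly independent over $\mathbb Q$, then $\Pi^\lambda$ has no nonzero finite dimensional modules. Nevertheless it sees the quiver varieties of $Q$.

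\begin{corollary}
Let $Q$ be any quiver, and let $\lambda\in\C^I$ lie outside a certain countable union of hyperplanes. For every $\alpha$ with $p(\alpha)>0$ and with some $\alpha_i=1$, the algebra $\Pi^\lambda$ has a quotient Morita equivalent to a quantized quiver variety of dimension vector $\alpha$. In particular, $\Pi^\lambda(Q_{CM})$ has quotients Morita equivalent to spherical symplectic reflection algebras of every rank $r\ge2$.
\end{corollary}

\begin{proof}
We may assume that $\lambda\cdot\alpha\ne0$. Rescaling the arrows of $Q$ gives $\Pi^\lambda\cong\Pi^{\lambda'}$, where
$$
\lambda'=\frac{p(\alpha)}{\lambda\cdot\alpha}\,\lambda\in\LL_1(\alpha).
$$
Apply Theorem \ref{generic}(ii) and (iv) with $n=1$. Each $\alpha$ excludes finitely many hyperplanes of values of $\lambda$.
\end{proof}

\subsection{The non-spherical Lie-theoretic construction}

Let $\mathfrak p_1,\dots,\mathfrak p_m$ be arbitrary proper parabolic subalgebras of $\mathfrak{sl}_N$, and let $\mu_j$ be a character of $\mathfrak p_j$. As in \cite{ELOR}, let $U_j=U^{\mathfrak p_j}_{\mu_j}$ be the quotient of $U(\mathfrak{sl}_N)$ by the annihilator of the generalized Verma module. Consider the reduction with respect to the diagonal embedding
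$$
\mathsf L_n=\qr\bigl(\End((\C^N)^{\otimes n})\otimes U_1\otimes\dots\otimes U_m,\ \mathfrak{sl}_N\bigr).
$$
For $n=0$ and suitable $\mathfrak p_j$, this is the algebra in the main theorem of \cite{ELOR}. Let $\Omega_{kj}\in\mathsf L_n$ be the Casimir tensor acting in the $k$-th copy of $\C^N$ and in $U_j$.

Let $Q$ be the star with $m$ legs, oriented towards the node. Let $\alpha$ equal $N$ at the node, and list the dimensions of a flag of type $\mathfrak p_j$ along the $j$-th leg. Let $e\in\Gamma_n$ be the idempotent which puts all strands at the node. The algebra $e\A_n^\lambda e$ is the rational generalized double affine Hecke algebra of the star \cite{EGO}.

\begin{corollary}\label{lie}
Let $n\ge1$ be coprime to $\gcd(\alpha_i)$, and let $(\mu_1,\dots,\mu_m)$ lie outside a finite union of hyperplanes.

(i) Suppose that $n\ge d$, or that some $\mathfrak p_j$ stabilizes a line. Then $\mathsf L_n$ is a quotient of $e\A_n^\lambda e$, and is generated by $S_n$ and the $\Omega_{kj}$. For $n\ge2d^2$, it is the corner of $\A_n^\lambda/(\e_{d+1})$ defined by $e$.

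(ii) Suppose that the $\mu_j$ are dominant and integral, and let $L_j$ be the corresponding finite dimensional irreducible modules. Then for every such $n$ and arbitrary $\mathfrak p_j$, the space
$$
\bigl((\C^N)^{\otimes n}\otimes L_1\otimes\dots\otimes L_m\bigr)^{\mathfrak{sl}_N}
$$
is zero or irreducible under $S_n$ and the $\Omega_{kj}$.
\end{corollary}

\begin{proof}
By \cite[Sections 2.2 and 2.4]{ELOR}, the reduction of the differential operators on the $j$-th leg by the groups at its non-central vertices is $U_j$. Here $\mu_j$ is an affine function of the coordinates of $\lambda$ on that leg. The coordinate at the node is determined by the condition $\lambda\in\LL_n(\alpha)$. Reduction in stages gives $e\Lambda_n^\lambda e=\mathsf L_n$.

Let $a_j$ be the arrow of the $j$-th leg which ends at the node, and put $Y_j=a_ja_j^*$. The image of $Y_j^{(k)}e$ in $\mathsf L_n$ is $\Omega_{kj}$ plus a scalar. By (\ref{span}), $e\A_n^\lambda e$ is spanned by products of permutations and closed paths based at the node, in which one strand moves while the others stay at the node. For such a strand, (\ref{prep}) at a non-central vertex is the ordinary deformed preprojective relation. These relations express each excursion into the $j$-th leg as a polynomial in $Y_j$. So $e\A_n^\lambda e$ is generated by $S_n$ and the $Y_j^{(k)}$, and (i) follows from Theorem \ref{generic}.

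For (ii), let $M=\C[\Rep(Q,\alpha)]$. It is an irreducible $\D$-module, which belongs to $\mathcal C_\lambda$ for integral $\lambda$. Hence $F_n(M)$ is zero or irreducible over $\Lambda_n$. It is finite dimensional because $Q$ has no oriented cycles, and by the Borel--Weil theorem $eF_n(M)$ is the space in (ii).

For the Fock inner product on $M$, the adjoint of $a^{(k)}$ on $F_n(M)$ is $\pm a^{*(k)}$, and the image of $\Gamma_n$ is stable under taking adjoints. So $F_n(M)$ is a semisimple $\A_n^\lambda$-module. By Theorem \ref{generic}(i), its endomorphisms over $\A_n^\lambda$ and over $\Lambda_n$ are the same. Thus it is zero or irreducible over $\A_n^\lambda$, and $eF_n(M)$ is zero or irreducible over $e\A_n^\lambda e$.
\end{proof}

For $n=1$, part (ii) says that the Fuchsian system with residues $\Omega_{11},\dots,\Omega_{1m}$ on the multiplicity space is an irreducible solution of an additive Deligne--Simpson problem.

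\section{Appendix: proof of Proposition \ref{counit}}

\subsection{The complex}

Let $X=\bigoplus_i\End(V_i)$. It contains $G$ as an affine open subset, and $G\times G$ acts on it by left and right multiplication. Let $g=(g_i)$ be the universal point of $X$. Denote by $y_a$ the matrix $x_a$ whose entries act on $\D$ by right multiplication. On $\mathcal O_X\otimes\D\otimes M$ consider the entries of the matrices
$$
r_a=y_ag_{ta}-g_{ha}x_a,\qquad a\in\overline Q,
$$
where $x_a$ acts on $M$. These operators commute. Indeed, in $[(r_a)_{pq},(r_{a^*})_{p'q'}]$ the contributions of $y$ and of $x$ are $\mp\eps(a)(g_{ha})_{pq'}(g_{ta})_{p'q}$. So we get an action of the abelian Lie algebra $\rr=\bigoplus_{a\in\overline Q}\Hom(V_{ta},V_{ha})^*$.

Let $\xi\in\g$ act by minus the sum of two operators: the derivative along the vector field $\xi g$, and right multiplication by $\Phi_\lambda(\xi)$ on $\D$. Its commutator with $r_a$ is $-\xi_{ha}r_a$. Thus $\g\ltimes\rr$ acts. The same formulas define an action on $\mathcal V\otimes\D\otimes M$ for any quasi-coherent sheaf $\mathcal V$ which is equivariant under left multiplication. Let
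$$
\mathcal K(\mathcal V)=\wedge^\bullet(\g\ltimes\rr)\otimes\mathcal V\otimes\D\otimes M
$$
be the Chevalley--Eilenberg homology complex, placed in nonpositive degrees. It is a complex of sheaves, exact as a functor of $\mathcal V$.

Put $\mathcal K=\mathcal K(\mathcal O_X)$. The group $G$ acts on $\mathcal K$ through right multiplication on $X$, its action on $M$, and its action on the factors $V_{ta}$ of $\rr$. From now on, $G$-invariants are taken for this action. The scalars in $G$ act on $M$ with weight $-n$, on $\rr$ with weight $1$, and on $\C[X]$ according to the degree.

\subsection{Degree zero}

Over $G\subset X$, the $\rr$-coinvariants of $\C[G]\otimes\D\otimes M$ are identified with $\C[G]\otimes M$ by sending $u\otimes v$, at the point $g$, to $u\cdot gv$. Under this identification the $G$-invariants are the constant functions, and $\g$ kills them. Hence
$$
H^0(\mathcal K(G))^G=M .
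$$

Over $X$, we have $(\C[X]\otimes M)^G=V^{*\otimes n}\otimes_{\Gamma_n}F_n(M)$. Here $\phi\otimes v$ corresponds to the function $\langle\phi,g^{\otimes n}v\rangle$. Tensoring with $\D$ and taking $\g$-coinvariants gives $P_n\otimes_{\Gamma_n}F_n(M)$. The invariant relations coming from $\rr$ are obtained by replacing $g^{\otimes n}$ with $r_a\otimes g^{\otimes(n-1)}$. They have the form $u\,a^{(1)}\otimes v-u\otimes a^{(1)}v$, with $u\in P_n$ and $v\in F_n(M)$. Therefore the restriction map factors as
$$
H^0(\mathcal K(X))^G\twoheadrightarrow P_n\otimes_{\A_n^\lambda}F_n(M)\to M=H^0(\mathcal K(G))^G .
$$
So it suffices to show that the local cohomology along $\partial=X\setminus G$ satisfies
\begin{equation}\label{goal}
H^i_\partial(X,\mathcal K)^G=0\qquad\text{for }i>-n .
\end{equation}

The set $\partial$ is the union of the $G\times G$-orbits $Z_\beta$, $0\ne\beta\le\alpha$, where $Z_\beta$ consists of the points at which $g_i$ has corank $\beta_i$. We show that the orbits with $\beta\ne\alpha$ do not contribute, and then treat $Z_\alpha=\{0\}$.

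\subsection{Nonzero orbits}

Let $Z=Z_\beta$ with $\beta\ne0,\alpha$. The local cohomology of $\mathcal O_X$ along the smooth locally closed subvariety $Z$ is a single sheaf. It has an exhaustive filtration whose quotients are $G\times G$-equivariant vector bundles on $Z$. It is therefore enough to prove that $\mathcal K(\mathcal V)$ is exact for every such bundle $\mathcal V$.

By Poincar\'e duality for Lie algebras, up to a shift and a twist of $\mathcal V$ by a character of $G\times G$, this complex is the cochain complex of the action Lie algebroid of $\g\ltimes\rr$ on $Z$. The kernel of the anchor is a vector bundle with fibers $\h_g\ltimes\rr$, where $\h_g=\{\xi\in\g:\xi g=0\}$. Consider the Hochschild--Serre filtration for this kernel. The associated graded complex is $\mathcal O_Z$-linear and $G\times G$-equivariant, so its exactness can be checked in one fiber. There, using duality again, it is a direct sum of shifts of the homology complex of $\h_g\ltimes\rr$ with coefficients in $E\otimes\D\otimes M$. Here $E$ is a finite dimensional rational representation of the left stabilizer of $g$, and $\h_g$ acts trivially on $M$.

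Let $U=\bigoplus U_i$ be the image of $g$. Let $\nu\in\g$ be a projection with kernel $U$. Then $\nu\in\h_g$ and $\tr\nu_i=\beta_i$. Let $\rr'\subset\rr$ be spanned by the entries $\langle\phi,r_av\rangle$ with $\phi\in U^\perp$. It is an ideal of $\h_g\ltimes\rr$. It acts by the operators $\langle\phi,y_agv\rangle$, that is, by right multiplication by elements of the space $\mathfrak y\subset\D$ spanned by the entries of the blocks $\nu x_a(1-\nu)$. These entries commute, and $\D$ is free over $S\mathfrak y$. Hence
$$
H_\bullet(\rr',E\otimes\D\otimes M)=\wedge^\bullet\ker(\rr'\to\mathfrak y)\otimes E\otimes(\D/\D\mathfrak y)\otimes M .
$$

Now
$$
\tr(\nu\mu)=\sum_{a\in\overline Q}\eps(a)\tr(\nu x_a\nu x_{a^*})+\sum_{a\in\overline Q}\eps(a)\tr(\nu x_a(1-\nu)x_{a^*}).
$$
The first sum is a sum of commutators of generators, so it is an integer. After reordering the factors, the second sum lies in $\Z+\D\mathfrak y$. Thus $\nu$ acts on $\D/\D\mathfrak y$ by a scalar in $\lambda\cdot\beta+\Z$. On the other factors, and on $\wedge^\bullet((\h_g\ltimes\rr)/\rr')$, it acts semisimply with integer eigenvalues.

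Since $\lambda\cdot\beta\notin\Z$, the element $\nu$ acts invertibly on the complex which computes
$$
H_\bullet\bigl((\h_g\ltimes\rr)/\rr',\ H_\bullet(\rr',E\otimes\D\otimes M)\bigr).
$$
By the Cartan homotopy formula it acts by zero on the homology. So this homology vanishes, and the Hochschild--Serre spectral sequence shows that the fiber complex is exact.

\subsection{The origin}

It follows that $H^i_\partial(X,\mathcal K)=H^i_{\{0\}}(X,\mathcal K)$. Let $s=\dim X$. The local cohomology of $\mathcal O_X$ at the origin is concentrated in cohomological degree $s$, and its polynomial degrees are at most $-s$. So $H^\bullet_{\{0\}}(X,\mathcal K)$ is computed by a complex with terms
$$
\wedge^j\g\otimes\wedge^k\rr\otimes H^s_{\{0\}}(\mathcal O_X)\otimes\D\otimes M
$$
in degree $s-j-k$. For a vector fixed by the scalars of $G$, the sum of $k$ and the polynomial degree equals $n$. This forces $k\ge n+s$, and hence $s-j-k\le-n$. This proves (\ref{goal}), and with it Proposition \ref{counit}. \qed

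\end{document}
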